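\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfnu}{\boldsymbol{\nu}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mrm{L}}
\newcommand{\mH}{\mrm{H}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\curlvec}{\boldsymbol{\mrm{curl}}\,}
\renewcommand{\div}{\mrm{div}}
\newcommand{\HN}{\boldsymbol{\mH}_N(\boldsymbol{\mrm{curl}})}
\newcommand{\XN}{\boldsymbol{\mrm{X}}_N}
\newcommand{\Cinf}{\mathscr{C}^\infty_0(\Om)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
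\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf\LARGE Short proofs of existence of trapped modes\\[6pt] for Maxwell's equations}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study Maxwell's operator in perfectly conducting domains with cylindrical outlets. A theorem of Bonnet-Ben Dhia, Chesnel and Fliss states that trapped modes exist as soon as the Dirichlet Laplacian of the domain has an eigenvalue below the electromagnetic threshold. We derive it from a single application of the scalar Poincar\'e inequality. The same few lines show that the bottom of Maxwell's spectrum is at most $8/9$ times that of the Dirichlet Laplacian, which sharpens the strict inequality obtained recently by Ferraresso and Marletta. Then we give one elementary proof for the junctions of three and of six square guides, where the known arguments depend on finite element computations, and one criterion for straight guides with variable coefficients, which contains four earlier ones.

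\section{Introduction}

A waveguide with a positive cut-off frequency carries no energy to infinity below that frequency. A cavity, a bend or a junction may then hold a finite energy solution of the source-free problem, called a trapped mode. For the Dirichlet Laplacian this is well understood \cite{ExSt89,ScRW89,DuEx95}: it suffices to find one function whose Rayleigh quotient lies below the essential spectrum. For Maxwell's operator $A$, the test fields must in addition be divergence free. The first examples were obtained by reduction to a scalar problem \cite{ExSe90,GoJa92}, and bent or twisted guides of general section were considered only recently \cite{BCOZ25}.

\medskip
\noindent In \cite{BoCF25}, A.-S. Bonnet-Ben Dhia, L. Chesnel and S. Fliss obtain trapped modes in geometries where variables do not separate. Their main theorem \cite[Thm.\,5.1]{BoCF25} allows a resonator of any shape. It says that $A$ has discrete spectrum if the Dirichlet Laplacian in the waveguide $\Om$ has an eigenvalue smaller than $\lambda_N$, the bottom of the essential spectrum of $A$. Behind it is a comparison between $\Lambda$ and $\lambda_1$, the lowest spectral points of $A$ and of the Dirichlet Laplacian. All the proofs we know, including the one below, start from fields $\Phi\bfe$, with $\Phi$ a scalar function vanishing on $\partial\Om$ and $\bfe$ a constant vector. This idea was used by J. Rohleder \cite{Rohl25} in bounded domains. The proofs differ in the way they control the $\mL^2$ norm which is lost when a gradient is subtracted to make $\Phi\bfe$ divergence free.

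\medskip
\noindent The authors of \cite{BoCF25} take for $\Phi$ an eigenfunction, which has first to be identified as a ground state. They solve a Poisson problem, check that the corrected field is not zero, and estimate the correction through the inverse of the Dirichlet Laplacian. F. Ferraresso and M. Marletta \cite[Thm.\,1.1]{FeMa26} prove that $\Lambda<\lambda_1$ in every open set where $\lambda_1>0$, by combining a comparison with the resolvent of the Laplacian in $\R^3$ and an uncertainty principle for non-negative functions. In a closing remark \cite[\S4]{FeMa26}, they also correct the three fields $\Phi\bfe_1$, $\Phi\bfe_2$, $\Phi\bfe_3$ together, gather the three potentials in a vector field $\boldsymbol{\Psi}$ and use the identity
\begin{equation}\label{DivCurl}
\int_\Om|\nabla\boldsymbol{\Psi}|^2\,d\bfx=\int_\Om(\div\,\boldsymbol{\Psi})^2+|\curlvec\boldsymbol{\Psi}|^2\,d\bfx.
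\end{equation}
That remark is written for $\lambda_1=0$, but its calculation gives $\Lambda\le\lambda_1$ in general. To our knowledge it is the simplest earlier route to \cite[Thm.\,5.1]{BoCF25}.

\medskip
\noindent The purpose of this note is to simplify the proof of that theorem, and then the proofs of the other existence results of \cite{BoCF25} in which a gradient has to be subtracted. Each time, we bound from below the distance between a given field and an arbitrary gradient.
\begin{enumerate}
\item For the main theorem, we use one field $\Phi\bfe$ and one potential $\psi$. We combine $\Phi$ and $\psi$ into a complex valued function and write the Poincar\'e inequality for it. This shows that at most about a quarter of the squared norm is lost, and gives $\Lambda\le\frac89\lambda_1$. No eigenfunction, no resolvent and no identity such as (\ref{DivCurl}) is needed.
\item For the junctions with three and six branches, we integrate along the segments which cross the central cube. The conclusion then follows from $\pi^2<12$. In \cite[\S5.2, \S5.3]{BoCF25}, the two geometries are handled separately, by means of transcendental equations or Fourier series, and both arguments end with a numerically computed eigenvalue.
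\item For variable coefficients, we use Young's inequality once. The magnetic operator, which is needed in \cite[\S6.3]{BoCF25}, does not appear.
\end{enumerate}

\noindent Section \ref{SecSetting} fixes the notation and recalls how to dispense with the divergence constraint. The main theorem is proved in Section \ref{SecResonator}. Sections \ref{SecJunction} and \ref{SecCoef}, which are independent of it and of each other, deal with the junctions and with variable coefficients. A few questions are collected in Section \ref{SecConclusion}.

\section{The operator and the min-max principle}\label{SecSetting}

Let $\Om\subset\R^3$ be a simply connected domain with a connected Lipschitz boundary, made of a bounded resonator and of finitely many disjoint semi-infinite cylinders. The sections of the cylinders are bounded, simply connected Lipschitz domains of $\R^2$. In each of them the Neumann Laplacian has a first positive eigenvalue, and we call $\lambda_N$ the smallest of these numbers. We write $\bfx=(x,y,z)$, $\bfnu$ for the outward unit normal, $\|\cdot\|_{\mathcal{O}}$ for the $\mL^2$ norm on a set $\mathcal{O}$ and $\|\cdot\|\coloneqq\|\cdot\|_\Om$. Functions are real valued unless otherwise stated.

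\medskip
\noindent The permittivity $\eps$ and the permeability $\mu$ belong to $\mL^\infty(\Om)$, are bounded below by a positive constant and are equal to one outside a bounded set. In Sections \ref{SecResonator} and \ref{SecJunction}, we take $\eps\equiv\mu\equiv1$. Set
\[
\begin{array}{rcl}
\HN&\coloneqq&\{\E\in\mL^2(\Om)^3\,|\,\curlvec\E\in\mL^2(\Om)^3,\ \E\times\bfnu=0\mbox{ on }\partial\Om\}\\[3pt]
\XN&\coloneqq&\{\E\in\HN\,|\,\div(\eps\E)=0\mbox{ in }\Om\}.
\end{array}
\]
We equip $\mL^2(\Om)^3$ with the inner product of weight $\eps$. In the subspace of fields satisfying $\div(\eps\E)=0$, the form $\int_\Om\mu^{-1}|\curlvec\E|^2\,d\bfx$ with domain $\XN$ defines a non-negative self-adjoint operator $A=\eps^{-1}\curlvec(\mu^{-1}\curlvec\cdot)$, see \cite{BiSo87b}. Like \cite{BoCF25}, we take two facts from the literature. The first is the min-max formula \cite[Thm.\,10.2.2]{BiSo87}
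\begin{equation}\label{MinMax}
\Lambda\coloneqq\inf\sigma(A)=\inf_{\E\in\XN\setminus\{0\}}\frac{\int_\Om\mu^{-1}|\curlvec\E|^2\,d\bfx}{\int_\Om\eps|\E|^2\,d\bfx}\,.
\end{equation}
The second is that the essential spectrum is $\sigma_{\mrm{ess}}(A)=[\lambda_N;+\infty)$, see \cite{Filo19,FeMa24}. Hence the discrete spectrum $\sigma_{\mrm{d}}(A)$ is non-empty whenever $\Lambda<\lambda_N$.

\medskip
\noindent We shall use (\ref{MinMax}) in the following standard form, which is also the one employed in \cite[\S4]{FeMa26}.

\begin{lemma}\label{LemmaDist}
Let $\bfu\in\HN$ and $D\in\R$ be such that $\int_\Om\eps|\bfu-\nabla\psi|^2\,d\bfx\ge D$ for all $\psi\in\Cinf$. Then
\[
\Lambda D\le\int_\Om\mu^{-1}|\curlvec\bfu|^2\,d\bfx.
\]
\end{lemma}
\begin{proof}
Let $G$ be the closure of $\nabla\Cinf$ in $\mL^2(\Om)^3$. Its elements are curl free and belong to $\HN$, because this space is complete for the graph norm of the curl. By definition of the weak divergence, the orthogonal complement of $G$ consists of the fields such that $\div(\eps\E)=0$. Thus the projection $\E$ of $\bfu$ on this complement lies in $\XN$ and has the same curl as $\bfu$. Its norm is the distance from $\bfu$ to $G$, so that $\int_\Om\eps|\E|^2\,d\bfx\ge D$. We conclude with (\ref{MinMax}).
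\end{proof}

\section{Waveguides with a large resonator}\label{SecResonator}

The bottom of the spectrum of the Dirichlet Laplacian in $\Om$ is
\begin{equation}\label{DefLambda1}
\lambda_1\coloneqq\inf\{\|\nabla\Phi\|^2\,|\,\Phi\in\Cinf,\ \|\Phi\|=1\}.
\end{equation}
It is positive. Indeed, fix a direction parallel to none of the cylinders. The lines with this direction meet $\Om$ in intervals whose lengths are bounded by some $\ell$, and the 1D Poincar\'e inequality gives $\lambda_1\ge\pi^2/\ell^2$.

\begin{theorem}\label{ThmMain}
Assume that $\eps\equiv\mu\equiv1$. Then
\begin{equation}\label{Comparison}
\Lambda\le\frac89\,\lambda_1.
\end{equation}
Consequently $\sigma_{\mrm{d}}(A)\ne\emptyset$ if $\lambda_1<\frac98\lambda_N$. This holds in particular if the Dirichlet Laplacian in $\Om$ has an eigenvalue smaller than $\lambda_N$.
\end{theorem}
\begin{remark}
The last assertion is \cite[Thm.\,5.1]{BoCF25}, for one or several outlets.
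\end{remark}
\begin{proof}
Take $\Phi\in\Cinf$ with $\|\Phi\|=1$. One of the three coordinates, say $z$, satisfies $\|\partial_z\Phi\|^2\ge\frac13\|\nabla\Phi\|^2$. If $\bfe$ is the corresponding unit vector, then
\[
\|\curlvec(\Phi\bfe)\|^2=\|\nabla\Phi\|^2-\|\partial_z\Phi\|^2\le\tfrac23\|\nabla\Phi\|^2.
\]
Given $\psi\in\Cinf$, set $k\coloneqq\sqrt{\lambda_1}$ and
\[
F\coloneqq e^{ikz}(\Phi-2ik\psi).
\]
We have $e^{-ikz}\nabla F=(\nabla\Phi+2k^2\psi\bfe)+ik(\Phi\bfe-2\nabla\psi)$. Expanding the squares, we get at each point
\begin{equation}\label{Pointwise}
|\nabla F|^2-k^2|F|^2=|\nabla\Phi|^2+4k^2\big(|\Phi\bfe-\nabla\psi|^2-\Phi^2+\partial_z(\Phi\psi)\big).
\end{equation}
The left-hand side has a non-negative integral, by (\ref{DefLambda1}) applied to the real and imaginary parts of $F$, and $\partial_z(\Phi\psi)$ has integral zero. Therefore $\|\Phi\bfe-\nabla\psi\|^2\ge1-\|\nabla\Phi\|^2/(4\lambda_1)$, and Lemma \ref{LemmaDist} yields
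\[
\Lambda\bigg(1-\frac{\|\nabla\Phi\|^2}{4\lambda_1}\bigg)\le\frac23\,\|\nabla\Phi\|^2.
\]
Letting $\|\nabla\Phi\|^2$ tend to $\lambda_1$, we obtain $\frac34\Lambda\le\frac23\lambda_1$, which is (\ref{Comparison}). The other assertions follow because $\sigma_{\mrm{ess}}(A)=[\lambda_N;+\infty)$ and because every Dirichlet eigenvalue is at least $\lambda_1$.
\end{proof}

\begin{remark}
The proof of (\ref{Comparison}) uses nothing about $\Om$ except that $\lambda_1>0$. It is valid in any open set with this property, if $\HN$ is understood as the closure of $\Cinf^3$ for the graph norm of the curl. So it also gives the inequality $\Lambda<\lambda_1$ of \cite[Thm.\,1.1]{FeMa26}, with a relative gap independent of the domain, and (\ref{Pointwise}) replaces the resolvent comparison and the uncertainty principle of that article. The argument of \cite[\S4]{FeMa26} for $\Lambda\le\lambda_1$ is already short. Compared with it, the saving in length is small: what we remove is the coupling of three fields and the identity (\ref{DivCurl}).
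\end{remark}

\begin{remark}
The factor $e^{ikz}$ with $k^2=\lambda_1$ makes the zero order terms cancel in the Poincar\'e inequality, which becomes a bound for $\int_\Om\Phi\,\partial_z\psi\,d\bfx$. This modulation is classical in the theory of Rossby waves in a closed basin, where it turns the equation $\Delta f+2ik\partial_zf=0$ into the Helmholtz equation \cite{Long64}.
\end{remark}

\section{Junctions of square waveguides}\label{SecJunction}

\subsubsection*{Setting}

Set $J\coloneqq(0;1)$ and
\begin{equation}\label{DefJunction}
\Om\coloneqq(I\times J\times J)\cup(J\times I\times J)\cup(J\times J\times I),\qquad\mbox{with }I=(0;+\infty)\mbox{ or }I=\R.
\end{equation}
This domain consists of the cube $\cube\coloneqq J^3$ and of $M$ branches. For $I=(0;+\infty)$ it is the tripod of \cite[\S5.3]{BoCF25} and $M=3$. For $I=\R$ it is a translate of the 6 legs geometry of \cite[\S5.2]{BoCF25} and $M=6$. In both cases $\lambda_N=\pi^2$.

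\begin{proposition}\label{PropJunction}
Assume that $\eps\equiv\mu\equiv1$. In both geometries (\ref{DefJunction}), we have $\sigma_{\mrm{d}}(A)\ne\emptyset$.
\end{proposition}

\subsubsection*{Choice of the test field}

Let $\chi$ be the indicator function of $J$ and $s(t)\coloneqq\chi(t)\sin(\pi t)$. On $[0;1]$, set $a(t)\coloneqq t$ if $M=3$ and $a(t)\coloneqq1$ if $M=6$. For $\alpha>0$, extend $a$ by $e^{-\alpha\,\mrm{dist}(t,J)}$ to the rest of $I$ and by zero outside $I$. Both $a$ and $s$ belong to $\mH^1(\R)$. Define
\[
\bfu(\bfx)\coloneqq\left(\begin{array}{c}\chi(x)\,\varphi(y,z)\\ \chi(y)\,\varphi(x,z)\\ \chi(z)\,\varphi(x,y)\end{array}\right)\qquad\mbox{with}\qquad\varphi(x,y)\coloneqq a(x)s(y)+s(x)a(y).
\]
This symmetric form is that of \cite[\S5.3]{BoCF25}, where $\varphi$ is a 2D eigenfunction. Our elementary $\varphi$ is of the type used for scalar guides in \cite{DeNG12}. The curl never differentiates the factors $\chi$, so $\curlvec\bfu\in\mL^2(\R^3)^3$. Since $\bfu$ vanishes outside $\Om$, its restriction belongs to $\HN$.

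\begin{lemma}\label{LemmaJunction}
For all $\psi\in\Cinf$, we have $\|\bfu-\nabla\psi\|^2\ge D\coloneqq\frac23\|\bfu\|^2_{\cube}+\|\bfu\|^2_{\Om\setminus\cube}$.
\end{lemma}
\noindent Let us first see how this estimate gives the result.

\subsubsection*{Conclusion}

\begin{proof}[Proof of Proposition \ref{PropJunction}]
In the branch $\Pi\coloneqq J\times J\times(1;+\infty)$, we have
\begin{equation}\label{FieldBranch}
\bfu=e^{-\alpha(z-1)}\left(\begin{array}{c}\sin\pi y\\ \sin\pi x\\0\end{array}\right),\qquad
\curlvec\bfu=e^{-\alpha(z-1)}\left(\begin{array}{c}\alpha\sin\pi x\\-\alpha\sin\pi y\\ \pi(\cos\pi x-\cos\pi y)\end{array}\right).
\end{equation}
Thus $\|\curlvec\bfu\|^2_\Pi-\pi^2\|\bfu\|^2_\Pi=\alpha/2$, and by symmetry the same holds in each branch. In $\cube$, since $a'$ is constant on $J$, the third component of $\curlvec\bfu$ is $\pi a(z)(\cos\pi x-\cos\pi y)$. The other two are obtained by permuting the variables. With $p\coloneqq\int_0^1a^2\,dt$ and $r\coloneqq\int_0^1as\,dt$, we find
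\[
\|\curlvec\bfu\|^2_{\cube}=3\pi^2p,\qquad\qquad\|\bfu\|^2_{\cube}=3p+6r^2.
\]
Lemmas \ref{LemmaDist} and \ref{LemmaJunction} then give
\[
(\Lambda-\pi^2)D\le\|\curlvec\bfu\|^2-\pi^2D=\pi^2(p-4r^2)+M\alpha/2.
\]
If $M=3$, then $p=1/3$, $r=1/\pi$ and $\pi^2(p-4r^2)=\pi^2/3-4<0$. If $M=6$, then $p=1$, $r=2/\pi$ and $\pi^2(p-4r^2)=\pi^2-16<0$. As $D>0$, taking $\alpha$ small shows that $\Lambda<\pi^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaJunction}]
Extend $\psi$ by zero and set $\E\coloneqq\bfu-\nabla\psi$. In $\Pi$, according to (\ref{FieldBranch}), $u_x$ does not depend on $x$, $u_y$ does not depend on $y$ and $u_z=0$. Since $\psi$ vanishes on the lateral boundary, it follows that $\int_\Pi\bfu\cdot\nabla\psi\,d\bfx=0$. The first Dirichlet eigenvalue of $J^2$ being $2\pi^2\ge16$, we obtain
\[
\|\E\|^2_\Pi-\|\bfu\|^2_\Pi=\|\nabla\psi\|^2_\Pi\ge\int_\Pi(\partial_z\psi)^2+16\psi^2\,d\bfx\ge-8\int_\Pi\psi\,\partial_z\psi\,d\bfx=4\int_{J^2}\psi(x,y,1)^2\,dxdy
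\]
(this trace estimate is also used in \cite{BoCF25}). We add the contributions of the $M$ branches. As $\psi=0$ on the faces of $\cube$ which carry no branch, this gives
\begin{equation}\label{EstimOut}
\|\E\|^2_{\Om\setminus\cube}\ge\|\bfu\|^2_{\Om\setminus\cube}+4\|\psi\|^2_{\partial\cube}.
\end{equation}
In $\cube$, the component $u_x=\varphi(y,z)$ does not depend on $x$ either. Hence for $(y,z)\in J^2$,
\[
\varphi(y,z)=\int_0^1E_x(x,y,z)\,dx+\psi(1,y,z)-\psi(0,y,z),
\]
and the Cauchy-Schwarz inequality implies
\[
\varphi(y,z)^2\le\Big(1+\frac14+\frac14\Big)\bigg(\int_0^1E_x(x,y,z)^2\,dx+4\psi(1,y,z)^2+4\psi(0,y,z)^2\bigg).
\]
Integrating over $J^2$ and adding the analogous inequalities for $u_y$ and $u_z$, we get $\frac23\|\bfu\|^2_{\cube}\le\|\E\|^2_{\cube}+4\|\psi\|^2_{\partial\cube}$. Together with (\ref{EstimOut}), this proves the lemma.
\end{proof}

\section{Waveguides with variable coefficients}\label{SecCoef}

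We turn to a straight guide $\Om=S\times\R$, with $\eps$, $\mu$ as in Section \ref{SecSetting}. Let $\varphi_N$ be a Neumann eigenfunction of $S$ for the eigenvalue $\lambda_N$, with $\|\varphi_N\|_S=1$.

\begin{proposition}\label{PropCoef}
Assume that for some $g=g(z)$ in $\mL^\infty(\R)$, equal to one outside a bounded set,
\begin{equation}\label{Criterion}
K\coloneqq\int_\Om\lambda_N(\mu^{-1}-1)\varphi_N^2+(1-2g+\eps^{-1}g^2)|\nabla\varphi_N|^2\,d\bfx<0.
\end{equation}
Then $\sigma_{\mrm{d}}(A)\ne\emptyset$. In particular, taking $g\equiv1$, this is true if
\begin{equation}\label{CriterionSym}
\int_\Om\lambda_N(\mu^{-1}-1)\varphi_N^2+(\eps^{-1}-1)|\nabla\varphi_N|^2\,d\bfx<0.
\end{equation}
\end{proposition}
\begin{proof}
As in \cite[\S6.1]{BoCF25}, take $\bfu\coloneqq e^{-\alpha|z|}(\partial_y\varphi_N,-\partial_x\varphi_N,0)^\top$ with $\alpha>0$. The Neumann condition on $\varphi_N$ ensures that $\bfu\in\HN$. We have
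\[
|\bfu|^2=e^{-2\alpha|z|}|\nabla\varphi_N|^2,\qquad|\curlvec\bfu|^2=e^{-2\alpha|z|}\big(\alpha^2|\nabla\varphi_N|^2+\lambda_N^2\varphi_N^2\big),
\]
and so $\|\curlvec\bfu\|^2-\lambda_N\|\bfu\|^2=\alpha\lambda_N$. The field $g\bfu$ is divergence free because $g$ depends only on $z$ and $u_z=0$. Therefore, for $\psi\in\Cinf$, Young's inequality gives
\[
\int_\Om\eps|\bfu-\nabla\psi|^2\,d\bfx\ge\int_\Om2g\bfu\cdot(\bfu-\nabla\psi)-\eps^{-1}g^2|\bfu|^2\,d\bfx=\int_\Om(2g-\eps^{-1}g^2)|\bfu|^2\,d\bfx\eqqcolon D.
\]
With this $D$, we have
\[
\int_\Om\mu^{-1}|\curlvec\bfu|^2\,d\bfx-\lambda_ND=\alpha\lambda_N+\int_\Om(\mu^{-1}-1)|\curlvec\bfu|^2+\lambda_N(1-2g+\eps^{-1}g^2)|\bfu|^2\,d\bfx.
\]
The last integrand vanishes outside a fixed bounded set. By dominated convergence, the right-hand side tends to $\lambda_NK<0$ as $\alpha\to0$. For $\alpha$ small, we deduce that $D>0$ and, by Lemma \ref{LemmaDist}, that $\Lambda D<\lambda_ND$. Thus $\Lambda<\lambda_N$.
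\end{proof}

\begin{remark}
The four propositions of \cite[\S6]{BoCF25} are special cases.\\[2pt]
- If $\eps=\eps(z)$, the choice $g=\eps$ gives $K=\lambda_N\int_\Om(\mu^{-1}-\eps)\varphi_N^2\,d\bfx$, whence \cite[Prop.\,6.1]{BoCF25}.\\[2pt]
- In \cite[Prop.\,6.4]{BoCF25}, it is assumed that $\eps\ge1$ and that (\ref{CriterionSym}) holds with $(\eps-1)(\eps-4)/4$ in place of $\eps^{-1}-1$. This implies (\ref{CriterionSym}), since the first quantity exceeds the second by $(\eps-1)(\eps-2)^2/(4\eps)\ge0$.\\[2pt]
- For $\mu\equiv1$, condition (\ref{CriterionSym}) is that of \cite[Prop.\,6.7]{BoCF25}.\\[2pt]
- Being analytic and non-constant, $\varphi_N$ satisfies $\varphi_N\ne0$ and $\nabla\varphi_N\ne0$ almost everywhere. So (\ref{CriterionSym}) holds when $\eps,\mu\ge1$ and $\eps\mu>1$ on a set of positive measure, which covers \cite[Prop.\,6.9]{BoCF25}.\\[2pt]
For guided modes of open dielectric structures, a condition on an average of $\eps^{-1}$ in the spirit of (\ref{CriterionSym}) was obtained in \cite{LeAJ08}.
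\end{remark}

\section{Concluding remarks}\label{SecConclusion}

We have not revisited the results of \cite{BoCF25} which rest on separation of variables or on symmetry, whose proofs are already direct, nor the extension to matrix valued coefficients. Two questions are suggested by the calculations above.\\[3pt]
- The factor $8/9$ in (\ref{Comparison}) comes from the choice of $F$ which makes the proof shortest, and it has not been optimized. In the unit ball, the classical values $\Lambda\approx2.744^2$ and $\lambda_1=\pi^2$ show that no factor below $0.76$ can be valid for all open sets. Does the ball maximize $\Lambda/\lambda_1$?\\[3pt]
- Lemma \ref{LemmaJunction} relies on the fact that, in the cube and in each branch, every component of $\bfu$ is constant in its own direction. Is there a substitute for junctions of circular cylinders?

\end{document}
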